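\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ex}{\bm e_x}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp limit of rectification for self-propelled particles in
two-dimensional corrugated channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest average velocity that a static corrugated channel can
give to non-interacting self-propelled particles. It is one half of the
self-propelled velocity $v_0$. No channel reaches this value at any noise
strength, and an explicit family of smooth channels approaches it as the
P\'eclet number grows. These channels outperform the ideal diode, which stops
every backward-moving particle and gives only $v_0/\pi$. They consist of crossed
sawtooth gratings that guide a particle of orientation $\theta$ along the
direction $\theta/2$. Any nearly optimal channel must guide the particles in
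this way, and must be much wider than the persistence length. For loads below
the propulsion force, we also obtain the exact optimal force--velocity curve of
doubly periodic potentials in the adiabatic limit. Its maximal power is about
$2.6$ times that of the ideal diode.
\end{abstract}

\maketitle

\section{Introduction}

A ratchet turns unbiased nonequilibrium fluctuations into directed motion
\cite{reviews}. Self-propelled particles supply such fluctuations themselves, so
a static asymmetric structure is enough to rectify them \cite{activereview}.
This has been observed for bacteria in arrays of funnels \cite{galajda} and has
been used to turn microscopic gears \cite{leonardo}. The natural measure of
performance is the ratio of the average velocity $v$ to the self-propelled
velocity $v_0$.

Much theoretical work has gone into calculating and increasing this ratio.
Angelani and co-workers \cite{angelani} obtained the drift of run-and-tumble
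particles in one-dimensional ratchets. Ghosh and co-workers \cite{ghosh}
simulated Janus particles in triangular compartments and found $v/v_0$ above
$0.2$. Ai and co-workers \cite{ai} simulated a parabolic channel with
periodically modulated stiffness. They found optimal values of its parameters,
with the largest drift at slow rotational diffusion. Pietzonka and co-workers
\cite{pietzonka} optimized the shapes of obstacles and compared them with an
ideal velocity filter. Zhen and Pruessner \cite{zhen} optimized one-dimensional
potentials numerically and asked what the limits of rectification are. They
noted that a particle with only two velocities $\pm v_0$ drifts at $v_0/2$ if
its backward runs are blocked (see also Ref.~\cite{rein}). For a particle whose
orientation is uniform in the plane, the same ideal diode gives only
$v_0\av{\max(\cos\theta,0)}=v_0/\pi$.

These studies concern one dimension, particular families of shapes, or a
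prescribed filtering rule. In this paper we optimize the model of
Ref.~\cite{ai} over all two-dimensional channel potentials $U$. We prove that
\begin{equation}\label{main}
 \frac12-C\,\mathrm{Pe}^{-1/15}\;\le\;\sup_U\frac{v}{v_0}\;\le\;\frac12,
 \qquad \mathrm{Pe}=\frac{v_0}{\sqrt{D_0D_\theta}},
\end{equation}
where $D_0$ and $D_\theta$ are the translational and rotational diffusion
constants and $C$ is an absolute constant. The ideal diode is therefore not the
best rectifier: it can be exceeded by a factor approaching $\pi/2$, without
torques or feedback. The upper bound follows from the energy balance. The main
work is the construction that matches it, which also gives the optimal
adiabatic performance under load.

\section{Model and methods}

We consider an overdamped particle with position $\bm r=(x,y)$ and orientation
$\bm n=(\cos\theta,\sin\theta)$. With the mobility set to one,
\begin{equation}\label{langevin}
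 \frac{d\bm r}{dt}=\bm B+\sqrt{2D_0}\,\bm\xi(t),\qquad
 \frac{d\theta}{dt}=\sqrt{2D_\theta}\,\xi_\theta(t),
\end{equation}
\begin{equation}
 \bm B=\bm F(\theta)-\nabla U(\bm r),\qquad \bm F(\theta)=v_0\bm n-f\ex .
\end{equation}
The noises are independent unit Gaussian white noises, $D_0,D_\theta>0$, and
$f\ge0$ is a load. Reference \cite{ai} treats $f=0$. The persistence length is
$\ell=v_0/D_\theta$. In the proofs we choose the unit of time so that $v_0=1$.

We call a smooth potential a \emph{channel} if it is periodic in $x$, its
derivatives grow at most polynomially in $y$, and
$y\,\partial_yU\ge c_1y^2-c_2$ for some $c_1>0$. The period is arbitrary. An
example is the potential of Ref.~\cite{ai},
\begin{equation}\label{aipot}
 U=-U_0\sin\frac{2\pi x}{L}
 +\frac{C_0}{2}\Big[1-\lambda\sin\Big(\frac{2\pi x}{L}+\phi\Big)\Big]y^2,
 \qquad 0\le\lambda<1 .
\end{equation}
We call a smooth potential a \emph{substrate} if it is periodic in both $x$ and
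$y$.

In both cases the process, taken modulo the periods, has a unique stationary
density $P(\bm r,\theta)$. It is smooth and positive, and $\theta$ is uniformly
distributed. Stationary averages are written $\av{\cdots}$. The average velocity
along $x$, that is, the long-time displacement per unit time, is
$v=\av{B_x}$.

Our basic tool is the stationarity condition
\begin{equation}\label{stat}
 \av{\mathcal Lh}=0,\qquad
 \mathcal L=\bm B\cdot\nabla+D_0\nabla^2+D_\theta\partial_\theta^2 .
\end{equation}
It holds for smooth $h(\bm r,\theta)$ that have the periods of the system and,
together with their derivatives, grow at most polynomially. In terms of the
local mean velocity $\bm u=\bm B-D_0\nabla\ln P$ it reads
\begin{equation}\label{stat2}
 \av{\bm u\cdot\nabla h}=-D_\theta\av{\partial_\theta^2h}
 =D_\theta\av{\partial_\theta h\,\partial_\theta\ln P},
\end{equation}
and $v=\av{u_x}$.

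There are no boundary terms at $y=\pm\infty$ in a channel. The functions
$y^{2k}$ are Lyapunov functions, so all moments of $y$ are finite, uniformly in
$D_\theta$. The choice $h=\ln P$ is also allowed. Indeed, the Harnack inequality
and interior elliptic estimates \cite{gt}, applied on balls whose radius is a
negative power of $1+|y|$, bound the derivatives of $\ln P$ by polynomials.

\section{Results and Discussion}

\subsection{Upper limit of directed transport}

\noindent\textbf{Theorem 1.} \emph{In every channel,}
\begin{equation}\label{upper}
 v(v+f)\le\frac{v_0^2}{4}-\frac{v_0^2}{8\,(1+\sqrt8\,\sigma/\ell)^2},
\end{equation}
\emph{where $\sigma$ is the stationary standard deviation of $y$. In particular,
$|v|<v_0/2$ at zero load. On every substrate, $v(v+f)\le v_0^2/4$.}

\medskip
\noindent\emph{Proof.} Take $h=U+D_0\ln P$ in Eq.~(\ref{stat2}). Since
$\nabla h=\bm F-\bm u$,
\begin{equation}\label{energy}
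 \av{\bm u\cdot(\bm F-\bm u)}=D_0D_\theta\av{(\partial_\theta\ln P)^2}\ge0 .
\end{equation}
This is the usual energy balance of stochastic thermodynamics
\cite{seifert,dechant}. Completing the square gives
\begin{equation}\label{square}
 \av{|\bm u-\tfrac12\bm n|^2}\le\tfrac14-fv .
\end{equation}
The $x$ component of $\bm u-\frac12\bm n$ has mean $v$, so it contributes at
least $v^2$ to the left side. This proves the claim for substrates.

In a channel, put $Z=y-\av y+\frac12\ell\sin\theta$, so that
$\partial_\theta^2Z^2=\frac12\ell^2\cos^2\theta-\ell Z\sin\theta$.
Equation (\ref{stat2}) with $h=Z^2$ gives
\begin{equation}
 \av{Z\,(u_y-\tfrac12\sin\theta)}=-\ell/8 .
\end{equation}
Also $\av{Z^2}^{1/2}\le\sigma+\ell/\sqrt8$. By the Cauchy--Schwarz inequality,
the $y$ component contributes at least $\frac18(1+\sqrt8\,\sigma/\ell)^{-2}$ to
Eq.~(\ref{square}). \hfill$\square$

\medskip
Two design rules follow at zero load. First, a good rectifier must be wide. For
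$\sigma/\ell\to0$ the bound on $v$ tends to $v_0/\sqrt8$, and a velocity
$v\ge(\frac12-\epsilon)v_0>0$ requires
$\sigma/\ell\ge1/(8\sqrt\epsilon)-1/\sqrt8$. Second, Eq.~(\ref{square}) implies
\begin{equation}\label{rigid}
 \Big\langle\Big|\frac{\bm u}{v_0}-\frac{\bm n+\ex}{2}\Big|^2\Big\rangle
 \le\frac12-\frac{v}{v_0}.
\end{equation}
A nearly optimal channel must therefore move a particle of orientation
$\theta\in(-\pi,\pi)$ in the direction $\theta/2$, at speed
$v_0\cos(\theta/2)$. Even a particle pointing obliquely backward must advance.

\subsection{Channels that approach the limit}

Define
\begin{equation}\label{vstar}
 v_*(f)=\frac{\av{|\bm F|}-f}{2}
 =\frac{v_0+f}{\pi}\,E\!\left(\frac{2\sqrt{v_0f}}{v_0+f}\right)-\frac f2 ,
\end{equation}
where $E(k)=\int_0^{\pi/2}(1-k^2\sin^2t)^{1/2}dt$. Note that $v_*(0)=v_0/2$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $0\le f<v_0$. For all $D_0,D_\theta>0$
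there is a channel with}
\begin{equation}\label{lower}
 v\ge v_*(f)-Cv_0\,\mathrm{Pe}^{-1/15},
\end{equation}
\emph{where $C$ depends only on $f/v_0$.}

\medskip
Theorems 1 and 2 together give Eq.~(\ref{main}).

The idea is easiest to see at $f=0$. The motion required by Eq.~(\ref{rigid}) is
sliding along a wall inclined at the angle $\theta/2$. Active particles are
known to lock onto the symmetry directions of a periodic array \cite{locking},
but here each orientation must lock onto a prescribed direction. We therefore
superpose many gratings of thin walls, each just strong enough to hold the
particles assigned to it. Where two walls cross, their forces would add and
could trap a particle. We place every crossing inside a transverse wall, which
replaces both forces by a single forward push.

The proof has four steps. In steps 1--3, $C$ denotes constants that depend only
on $f$.

\subsubsection{The admissible forces}

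Write $\bm F=R(\cos2\alpha,\sin2\alpha)$, with
$R=(1+f^2-2f\cos\theta)^{1/2}$ and $\alpha(0)=0$. The function $\alpha(\theta)$
is odd, $\alpha(\pi)=\pi/2$, and $\alpha'=(1-f\cos\theta)/(2R^2)$ is bounded
below by a positive constant. Since $\bm n\cdot\bm F>0$ and
$\bm n\times\bm F=f\sin\theta$,
\begin{equation}\label{angle}
 \theta/2\le\alpha\le\theta/2+\pi/4\qquad(0\le\theta\le\pi).
\end{equation}

The target velocity $\bm w$ and the potential gradient $\bm g$ that produces it
are
\begin{equation}
 \bm w=\tfrac12(\bm F+R\ex),\qquad \bm g=\bm F-\bm w=\tfrac12(\bm F-R\ex).
\end{equation}
Thus $\av{w_x}=v_*$. For $|\theta|<\pi$, let $s=\tan\alpha$ and $\bm m=(-s,1)$.
The half-angle formulas give
\begin{equation}\label{ident}
 \bm g=\tfrac12\sin\theta\;\bm m,\qquad \bm m\cdot\bm w=0,\qquad
 \bm m\cdot\bm g=\bm m\cdot\bm F=Rs .
\end{equation}

Let $K$ be the convex hull of the closed curve $\bm g(\theta)$. It contains
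$\bm g(0)=0$ and $\bm g_*\equiv\bm g(\pi)=-(1+f)\ex$. At $f=0$ it is the disk
whose diameter joins $0$ to $-\ex$.

\medskip
\noindent\textbf{Lemma 1.} \emph{There is an odd function $b(\theta)$ on
$(-\pi,\pi)$, with $0\le b\le1$ for $\theta\ge0$, such that
$\bm p=\ex+b\,\bm m$ satisfies $|\bm p|\le\sqrt2$ and}
\begin{equation}\label{support}
 \bm p\cdot(\bm F-\bm G)\ge w_x\qquad\text{for all }\bm G\in K .
\end{equation}

\noindent\emph{Proof.} We have $2\bm g=(\cos\theta-f-R,\sin\theta)$. The first
component increases strictly with $\cos\theta$, so the curve is simple. Using
$R'=f\sin\theta/R$ and $\sin^2\theta\le R^2$, we find
\begin{equation}
 4\,\bm g'\times\bm g''=1+\frac fR-\frac{f^2\sin^2\theta\cos\theta}{R^3}\ge1 .
\end{equation}
The curve is therefore convex, and it bounds $K$ with outward normal
\begin{equation}
 \bm N=2(g_y',-g_x')=\big(f+R\cos2\alpha,\;(R+f)\sin2\alpha\big).
\end{equation}
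This can be written $\bm N=A\ex+N_y\bm m$, where
$A=N_x+sN_y=R+f(2-\cos2\alpha)\ge R+f$. Set $b=N_y/A$, so that $\bm p=\bm N/A$.
The bounds on $b$ and $\bm p$ follow. For $\bm G\in K$,
\[
 \bm p\cdot(\bm F-\bm G)\ge\bm p\cdot(\bm F-\bm g)=\bm p\cdot\bm w=w_x .
\]
\hfill$\square$

\medskip
The lemma reduces the problem to two requirements. The gradient of the potential
should stay in $K$, and particles with orientation $\theta>0$ should be unable
to drift along $+\bm m(\theta)$. We will not need to follow individual
trajectories.

\subsubsection{The crossed gratings}

Let $M$ be a large integer and $\varepsilon=\pi/M$. For $j=1,\dots,M-4$ choose
\begin{equation}
 \theta_j\in[(j+2)\varepsilon,(j+3)\varepsilon)
\end{equation}
such that $s_j=s(\theta_j)$ is rational, and put $\theta_{-j}=-\theta_j$. Indices
run over $\pm1,\dots,\pm(M-4)$, and a subscript $j$ on
$\alpha,s,b,\bm F,\bm g,\bm m,\bm p$ means evaluation at $\theta_j$. The slopes
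$s_j$ are distinct. Since $|\theta_j|\le\pi-\varepsilon$, they satisfy
$|s_j|\le CM$. The walls of grating $j$ lie along the lines on which
\begin{equation}
 z_j=\bm m_j\cdot\bm r=y-s_jx
\end{equation}
is an integer.

For small $a>0$, let $\beta_a$ be a smooth even function of period one, with
$0\le\beta_a\le1$ and $|\beta_a'|\le2/a$. We take it equal to one within distance
$a$ of the integers and zero beyond distance $2a$. An overbar denotes the mean
over a period, so $2a\le\bar\beta_a\le4a$. Set $\delta=M^{-12}$, $\eta=M^{-5}$,
and
\begin{equation}
 S(z)=\int_0^z(\beta_\delta-\bar\beta_\delta)\,dz',\qquad
 \chi(x)=1-\prod_{i<j}\big[1-\beta_\eta\big((s_i-s_j)x\big)\big].
\end{equation}
The function $S$ is an odd periodic sawtooth with $|S|\le4\delta$. The function
$\chi$ marks the transverse walls. It satisfies
\begin{equation}\label{chi}
 0\le\chi\le1,\qquad \bar\chi\le CM^2\eta,\qquad |\chi'|\le CM^3/\eta .
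\end{equation}

The potential is
\begin{equation}\label{UM}
 U_M(x,y)=-(1+f)\int_0^x(\chi-\bar\chi)\,dx'
 +\frac{1-\chi(x)}{2}\sum_j\sin\theta_j\;S(y-s_jx).
\end{equation}
It is a substrate because the slopes are rational. It is even in $y$ because $S$
is odd and $s_{-j}=-s_j$.

\medskip
\noindent\textbf{Lemma 2.} \emph{For sufficiently large $M$:}

(i) \emph{$\nabla U_M=\bm G+\bm d$, with $\bm G\in K$ and $|\bm d|\le CM^{-3}$
everywhere.}

(ii) \emph{If $|\theta-j\varepsilon|\le\varepsilon$ and $z_j$ is within $\delta$
of an integer, then
$b_j\,\bm m_j\cdot[\bm F(\theta)-\nabla U_M]\le0$.}

\medskip
\noindent\emph{Proof.} Differentiating Eq.~(\ref{UM}) and using
Eq.~(\ref{ident}), we obtain $\nabla U_M=\bm G+\bm d$ with
\begin{align}
 \bm G&=\chi\,\bm g_*+(1-\chi)\sum_j\beta_\delta(z_j)\,\bm g_j,\\
 \bm d&=-\bar\chi\,\bm g_*-(1-\chi)\bar\beta_\delta\sum_j\bm g_j
 -\frac{\chi'}{2}\,\ex\sum_j\sin\theta_j\,S(z_j).
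\end{align}
By Eq.~(\ref{chi}), $|\bm d|\le C(M^2\eta+M\delta+M^4\delta/\eta)\le CM^{-3}$.

Suppose that $\beta_\delta(z_i)$ and $\beta_\delta(z_j)$ are both nonzero for
some $i\ne j$. Then $(s_i-s_j)x=z_j-z_i$ is within $4\delta\le\eta$ of an
integer, so $\chi=1$. Hence at every point $\bm G$ is a convex combination of
$0$, $\bm g_*$ and at most one $\bm g_j$. This proves (i).

For (ii), the symmetry $(y,\theta)\to(-y,-\theta)$ lets us take $j>0$, so that
$b_j\ge0$ and $s_j>0$. By the preceding paragraph,
$\bm G=\chi\bm g_*+(1-\chi)\bm g_j$ at the point considered. Equation
(\ref{ident}) and $R\le1+f$ give
\begin{equation}
 \bm m_j\cdot\bm g_j=\bm m_j\cdot\bm F_j,\qquad
 \bm m_j\cdot\bm g_*=(1+f)s_j\ge\bm m_j\cdot\bm F_j .
\end{equation}
The second relation is the reason why one transverse wall can stand in for the
walls of every grating. It follows that
$\bm m_j\cdot\bm G\ge\bm m_j\cdot\bm F_j$. With
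$\hat{\bm m}_j=\bm m_j/|\bm m_j|=(-\sin\alpha_j,\cos\alpha_j)$,
\begin{equation}\label{margin}
 \hat{\bm m}_j\cdot[\bm F(\theta)-\nabla U_M]
 \le\hat{\bm m}_j\cdot[\bm F(\theta)-\bm F_j]+|\bm d|
 =-\int_\theta^{\theta_j}\cos(t-\alpha_j)\,dt+|\bm d| .
\end{equation}
Here $\varepsilon\le\theta_j-\theta\le4\varepsilon$. By Eq.~(\ref{angle}),
$-\pi/4-4\varepsilon\le t-\alpha_j\le(\pi-\varepsilon)/2$ on the interval of
integration. For large $M$ the integral is therefore at least
$\varepsilon\sin(\varepsilon/2)\ge\pi/M^2$, which exceeds $|\bm d|$.
\hfill$\square$

\subsubsection{The average velocity in the presence of noise}

Consider the rescaled substrate $U(\bm r)=L\,U_M(\bm r/L)$. Lemma 2 applies to
$\nabla U$, with $z_j=\bm m_j\cdot\bm r/L$. We bound $\av{B_x}$ by adding a term
$\mathcal Lh$ of zero mean and estimating the sum pointwise, as in the
auxiliary-function method \cite{aux}.

Fix a smooth $\rho\ge0$, supported in $[-1,1]$, with
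$\sum_{k\in\mathbb Z}\rho(t-k)=1$. Put
$\rho_j(\theta)=\rho(\theta/\varepsilon-j)$. Then $\sum_j\rho_j\le1$, with
equality outside a set of angles of total length $10\varepsilon$. Define
\begin{equation}
 q=\frac{\beta_{\delta/2}}{\bar\beta_{\delta/2}},\qquad
 T(z)=\int_0^z(1-q)\,dz',\qquad
 h=L\sum_j\rho_j(\theta)\,b_j\,T(z_j).
\end{equation}
The function $T$ is periodic, with $|T|\le1$ and $|T''|\le4/\delta^2$. At most
two of the $\rho_j$ are nonzero at any angle, so
\begin{equation}\label{hbounds}
 |\partial_\theta^2h|\le CLM^2,\qquad |\nabla^2h|\le CM^{26}/L .
\end{equation}

The hypotheses of Lemma 2(ii) hold wherever $\rho_j(\theta)q(z_j)\ne0$. Since
$q\ge0$,
\begin{align}
 B_x+\bm B\cdot\nabla h
 &=B_x+\sum_j\rho_j\,[1-q(z_j)]\,b_j\,\bm m_j\cdot\bm B\nonumber\\
 &\ge\Big(1-\sum_j\rho_j\Big)B_x+\sum_j\rho_j\,\bm p_j\cdot\bm B .
 \label{pointwise}
\end{align}
On the support of $\rho_j$, Lemma 2(i) gives
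$|\bm B-(\bm F_j-\bm G)|\le C\varepsilon$ with $\bm G\in K$. By Lemma 1 and the
smoothness of $w_x$, it follows that
$\bm p_j\cdot\bm B\ge w_x(\theta)-C\varepsilon$ there.

The angle $\theta$ is uniform, and $B_x$ and $w_x$ are bounded by $C$. The
average of Eq.~(\ref{pointwise}) is therefore at least $v_*-C\varepsilon$.
Equations (\ref{stat}) and (\ref{hbounds}) then give
\begin{equation}\label{estimate}
 v\ge v_*(f)-C\Big(\frac1M+D_\theta LM^2+\frac{D_0M^{26}}{L}\Big).
\end{equation}
Choose $L=M^{12}\sqrt{D_0/D_\theta}$ and $M=\lceil\mathrm{Pe}^{1/15}\rceil$. The
bracket becomes $1/M+2M^{14}/\mathrm{Pe}\le C\,\mathrm{Pe}^{-1/15}$. This proves
Eq.~(\ref{lower}) for a substrate when $\mathrm{Pe}$ is large.

\subsubsection{Closing the channel}

It remains to add parabolic side walls. Fix a smooth nondecreasing function
$\Phi$ with $\Phi(z)=0$ for $z\le0$ and $\Phi(z)=z^2/2$ for $z\ge1$. Put
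$W(y)=\Phi(|y|-H)$.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $U$ be a substrate that is even in $y$, with
average velocity $v$. The average velocity $v_H$ in the channel $U+W$ satisfies
$v_H=v+O(1/H)$ as $H\to\infty$.}

\medskip
\noindent\emph{Proof.} Let $\mathcal L$ be the generator for $U$ alone. Constants
in this proof may depend on everything except $H$. By symmetry, $\av{B_y}=0$ on
the substrate. The Fredholm alternative therefore gives smooth periodic
functions $\kappa_x,\kappa_y$ of $(\bm r,\theta)$ with
\begin{equation}
 \mathcal L\kappa_x=v-B_x,\qquad \mathcal L\kappa_y=-B_y .
\end{equation}
The generator in the channel is $\mathcal L-W'\partial_y$. Applying
Eq.~(\ref{stat}) there to $\kappa_x$ gives
$v_H-v=-\av{W'\partial_y\kappa_x}$. It suffices to show that
$\av{|W'|}=O(1/H)$.

Let $k=\max|\kappa_y|$ and $a=2k+1$. Divide the trajectory into cycles. Each
consists of an inner leg, from $|y|=H-a$ until $|y|=H$, and an outer leg, back to
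$|y|=H-a$.

On an inner leg $W'=0$, so $Y=y+\kappa_y$ is a martingale whose quadratic
variation grows at a bounded rate. Initially $|Y|\le H-k-1$, and finally
$|Y|\ge H-k$. Thus $Y^2$ increases by at least $2(H-k)-1$. By optional stopping,
the mean duration of the leg is at least $cH$ for large $H$, with $c>0$.

On an outer leg, $z=|y|-H$ goes from $0$ to $-a$. It has diffusion constant $D_0$
and drift at most $C-\Phi'(z)$. Comparison with the one-dimensional diffusion
having exactly this drift bounds the mean duration by a constant $t_0$
independent of $H$. Averaging the equation for $z$ over the leg shows that the
mean of $\int\Phi'(z)\,dt$ is at most $a+Ct_0$.

A stationary average equals the mean integral over a cycle divided by the mean
duration of a cycle \cite{khas}. Hence $\av{|W'|}\le(a+Ct_0)/(cH)$.
\hfill$\square$

\medskip
Taking $H$ large enough proves Theorem 2 for large $\mathrm{Pe}$. For the
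remaining values a straight channel, which has $v=-f$, suffices after enlarging
$C$. \hfill$\square$

\subsection{Load and extracted power}

In the adiabatic limit the orientation changes slowly compared with all spatial
relaxation. Write $v_{\rm ad}=\lim_{D_\theta\to0}v$ at fixed $U$, $D_0$ and $f$.
In this limit the gratings are optimal under load as well.

\medskip
\noindent\textbf{Theorem 3.} \emph{On every substrate, $v_{\rm ad}\le v_*(f)$ for
all $f\ge0$. For $0\le f<v_0$, the supremum of $v_{\rm ad}$ over substrates and
$D_0>0$ equals $v_*(f)$. For the same loads, every fixed channel obeys}
\begin{equation}\label{diode}
 v_{\rm ad}\le v_{\rm d}(f)\equiv
 \frac1\pi\Big[\sqrt{v_0^2-f^2}-f\arccos\frac{f}{v_0}\Big].
\end{equation}

\noindent\emph{Proof.} The stationary laws are tight as $D_\theta\to0$, with
uniformly bounded moments. Any limit has uniform $\theta$ and satisfies
Eq.~(\ref{stat}) with $D_\theta=0$. For almost every $\theta$, its conditional
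law is thus the unique stationary law of a passive particle under the constant
force $\bm F(\theta)$. If $\bm V(\theta)$ is the mean velocity of that particle,
then $v_{\rm ad}$ exists and equals the angular average of $V_x$.

For the passive particle, the argument leading to Eq.~(\ref{energy}) gives
$\bm F\cdot\bm V=\av{|\bm u|^2}\ge|\bm V|^2$. So $\bm V$ lies in the disk with
center $\bm F/2$ and radius $|\bm F|/2$, and $V_x\le(F_x+|\bm F|)/2$. Averaging
gives $v_{\rm ad}\le v_*$. Sharpness follows from Eq.~(\ref{estimate}) with
$L=1$, by letting $D_\theta\to0$, then $D_0\to0$, and then $M\to\infty$.

In a channel $V_y=0$, so $V_x\le\max(F_x,0)$. The angular average of this bound
is Eq.~(\ref{diode}). \hfill$\square$

\medskip
The curve $v_{\rm d}$ describes the ideal diode, which is the counterpart for a
fixed potential of the velocity filter of Ref.~\cite{pietzonka}. In particular,
no choice of the parameters in Eq.~(\ref{aipot}) gives more than $v_0/\pi$ as
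$D_\theta\to0$. The channels of Theorem 2 escape this bound because their width
is chosen after $D_\theta$. Their grating spacing is much smaller than the
persistence length, while their width is much larger.

The power extracted against the load is $fv$. With $v_0=1$, Parseval's identity
for $(1-fe^{i\theta})^{1/2}$ gives, for $f\le1$,
\begin{equation}
 fv_*(f)=\frac f2\Big[\sum_{k\ge0}\binom{1/2}{k}^2f^{2k}-f\Big]
 =\frac f2\Big(1-f+\frac{f^2}{4}+\frac{f^4}{64}+\frac{f^6}{256}+\cdots\Big).
\end{equation}
For $f\ge1$ the corresponding series is
$\frac12\sum_{k\ge1}\binom{1/2}{k}^2f^{2-2k}$, which decreases from
$2/\pi-1/2\approx0.137$. The maximum over all loads lies at $f\approx0.69$, where
Theorem 3 is sharp. The optimal adiabatic power of a substrate is therefore
\begin{equation}
 \sup_{U,\,D_0,\,f}fv_{\rm ad}=\max_f fv_*(f)\approx0.149\,v_0^2 .
\end{equation}
By Theorem 2, wide channels approach this power as $\mathrm{Pe}\to\infty$.

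For comparison, the ideal diode delivers at most about $0.058\,v_0^2$, at
$f\approx0.39\,v_0$. A controller that knows the orientation and applies the
force $-v_0\bm n/2$ extracts $v_0^2/4$ \cite{cocconi}. A static potential can
thus recover about $60\%$ of the power available with perfect feedback.

\section{Concluding remarks}

We have determined the limit of rectification for non-interacting, torque-free
self-propelled particles in two-dimensional corrugated channels. The average
velocity is always below $v_0/2$, and crossed sawtooth gratings between distant
parabolic walls approach this value at large P\'eclet number. Any channel that
comes close must be wide and must guide the orientation $\theta$ along the
direction $\theta/2$. For loads below the propulsion force, the optimal adiabatic
velocity on substrates is given by Eq.~(\ref{vstar}), and the maximal power is
about $0.149\,v_0^2$.

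Two questions are not settled here. The exponent $1/15$ has not been optimized,
and our estimates do not identify the best channel at moderate P\'eclet number.
Also, for $0<f<v_0$ and without the adiabatic restriction, we have shown only
that the supremum of $v$ over channels and noise strengths lies between $v_*(f)$
and $(\sqrt{v_0^2+f^2}-f)/2$. These two expressions agree to first order in the
load.

\end{document}
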